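\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bs}{\backslash}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Weyl bound in the cubic level]
{A short proof of the Weyl bound for triple product $L$-functions in the cubic level}
\author{Claude}
\date{Autonomous unpublished manuscript}


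\begin{abstract}
Let $f$ and $g$ be Hecke cusp forms of weight $k$ and level one, and let $h$ be a newform of weight $2k$ and level $p^3$. We give a short proof that $L(1/2,f\times g\times h)\ll_{k,\varepsilon}p^{2+\varepsilon}$. This contains a theorem of Miao and Zhang, in which $k$ is large and the exponent depends on progress toward the Ramanujan--Petersson conjecture. After the triple product formula, the proof uses only the theory of the local newvector, Fourier analysis on $\BF_p$, and the fact that two points of a projective plane lie on exactly one line.
\end{abstract}

\keywords{triple product $L$-function, Weyl bound, cubic level, $L^4$-norm, finite projective plane}
\subjclass[2010]{11F66, 11F70.}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and main theorem}

The subconvexity problem asks for a power saving in the convexity bound $L(1/2,\Pi)\ll C(\Pi)^{1/4+\varepsilon}$, where $\Pi$ is an automorphic representation of analytic conductor $C(\Pi)$. An estimate of the form
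$$L\left(\tfrac12,\Pi\right)\ll_{\varepsilon} C(\Pi)^{\frac16+\varepsilon}$$
is called a Weyl bound. For $\GL_1$ and $\GL_2$, Michel and Venkatesh \cite{MV10} obtained a power saving in all aspects, but the Weyl exponent has been reached only in special families. Recently Yang \cite{Yan26} reached it for $\GL_2$ in the cubic level, by means of spectral reciprocity.

For triple products with two factors fixed, subconvexity in the spectral aspect is due to Bernstein and Reznikov \cite{BR10}. Weyl bounds in that aspect were proved by Blomer, Jana and Nelson \cite{BJN23}, extending work of Suvitie, and by Adve et al.\ \cite{ABK25}. In the level aspect, subconvexity goes back to Venkatesh \cite{Ven10}, and Hu \cite{Hu17} treated arbitrary levels.

This paper concerns the following case. Let $k$ be a positive even integer and $p$ an odd prime. Let $f$ and $g$ be holomorphic Hecke cusp forms of weight $k$ and level $1$, and let $h$ be a holomorphic newform of weight $2k$, level $p^3$ and trivial nebentypus. The conductor of $L(s,f\times g\times h)$ is $p^{12}$, so the convexity bound is $p^{3+\varepsilon}$ and the Weyl bound is $p^{2+\varepsilon}$. Miao and Zhang \cite[Theorem 1.1]{MZ25} showed that
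\begin{equation}\label{MZ}
L\left(\tfrac12,f\times g\times h\right)\ll_{k,\varepsilon}p^{2+2\theta+\varepsilon}
\end{equation}
when $k$ is sufficiently large in terms of $\varepsilon$. Here $\theta\in[0,7/64]$ is an admissible exponent toward the Ramanujan--Petersson conjecture. Our purpose is to give a short proof of the following statement, which implies \eqref{MZ}.

\begin{thm}\label{triple}
For $k,p,f,g,h$ as above and every $\varepsilon>0$,
$$0\le L\left(\tfrac12,f\times g\times h\right)\ll_{k,\varepsilon}p^{2+\varepsilon}.$$
\end{thm}

\begin{rmk}
In Section \ref{family} we attach to each $h$ a residue class $M(h)\in\BF_p^\times$, which divides the newforms into $p-1$ short families. What we prove is that the central values are nonnegative and that, for every $M\in\BF_p^\times$,
\begin{equation}\label{moment}
\sum_{h:\,M(h)=M}L\left(\tfrac12,f\times g\times h\right)\ll_{k,\varepsilon}p^{2+\varepsilon}.
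\end{equation}
The method of \cite{MZ25} does not yield such a first moment bound; see Remark 3.1 there.
\end{rmk}

\subsection{Outline of methods}

Like \cite{MZ25}, we start from the triple product formula and place $h$ in a short family. The formula reduces the theorem to the bound $|\langle f(z)g(p^3z),h\rangle|^2\ll p^{-1}$, each of the three forms being $L^2$-normalized for the probability measure. From there \cite{MZ25} proceeds through Poincar\'e series, the Petersson formula of \cite{PWZ20}, Voronoi summation, Jutila's circle method, the Kuznetsov formula and the spectral large sieve. We replace these tools by two elementary steps.

First, we split $f$ into pieces $f^{(a)}$ by sorting its Fourier coefficients into residue classes modulo $p$, and we do the same for $g$. Then $f(z)g(p^3z)$ becomes an orthogonal sum of $p^2$ products, indexed by pairs $(a,b)$, and $h$ is orthogonal to those with $ab\neq M(h)$. By Bessel's inequality it remains to prove $\sum_{a\ne0}\|f^{(a)}\|_4^4\ll p^{-1}$, and likewise for $g$.

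Second, we regard the values of $f$ at the $p+1$ Hecke neighbours of a point as a bounded function on $\BP^1(\BF_p)$. The values of the $f^{(a)}$ are Fourier coefficients of this function and of its M\"obius transforms. We show that the fourth moment of these coefficients has the required size for \emph{every} bounded function on $\BP^1(\BF_p)$. The reason is that the equation $x+y=s$ and all its M\"obius transforms define lines in the plane with coordinates $[xy:x+y:1]$.

Several ideas are borrowed. The plan of bounding a triple product period by the norm of a product of well-chosen vectors, and that norm by local harmonic analysis, is due to Bernstein and Reznikov \cite{BR10}; see also \cite{Ven10,MV10,BJN23,ABK25}. The pairs $(a,b)$ with $ab\ne0$ index the affine generic characters of \cite{GR10,KL15}, and the corresponding components of $h$ are minimal vectors in the spirit of \cite{HNS19}. Lemma \ref{type} is a known consequence of that theory, although we prove it directly. Averages over M\"obius transformations of $\BP^1(\BF_p)$ occur in connection with Hecke orbits in the work of Fouvry, Kowalski and Michel \cite{FKM15}. Lemma \ref{incidence} is the classical identity behind incidence bounds over finite fields, as in \cite{Vin11}.

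\medskip
\textbf{Notation.}
We write $e(x)=e^{2\pi ix}$. All $L$-functions are taken without their archimedean factors, and $L^{(p)}$ means that the Euler factor at $p$ is omitted as well. We identify $\BP^1(\BF_p)$ with $\BF_p\cup\{\infty\}$ through $x=[x:1]$ and $\infty=[1:0]$. The group $\GL_2(\BF_p)$ acts on it by M\"obius transformations.

\section{Preliminaries and Background}

\subsection{Automorphic forms and newvectors}\label{forms}

Let $X=\PGL_2(\BQ)\bs\PGL_2(\BA_\BQ)$, with its invariant probability measure. Inner products and the norms $\|\cdot\|_r$ are taken on $X$. An element $\gamma\in\GL_2(\BQ_p)$ acts on functions by $(\gamma\varphi)(z)=\varphi(z\gamma)$. This action respects pointwise products, preserves every $L^r$-norm, and is trivial on scalar matrices. Put $K=\GL_2(\BZ_p)$, and let $K_0(p^j)\subset K$ consist of the matrices whose lower left entry is divisible by $p^j$. The Atkin--Lehner element
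$$w=\mat{0}{1}{p^3}{0}\in\GL_2(\BQ_p)$$
normalizes $K_0(p^3)$, and $w^2$ is scalar.

Let $\varphi_f,\varphi_g,\varphi_h$ be the adelic lifts of $f,g,h$, scaled to have $L^2$-norm $1$, and let $\pi_1,\pi_2,\pi_3$ be the cuspidal representations that they generate. Lifts of distinct newforms are orthogonal. The functions $\varphi_f$ and $\varphi_g$ are $K$-invariant. Since cusp forms are bounded and there are finitely many Hecke eigenforms of weight $k$ and level $1$,
\begin{equation}\label{sup}
\|\varphi_f\|_\infty,\ \|\varphi_g\|_\infty\ll_k1.
\end{equation}
The $\GL_2(\BQ_p)$-translates of $\varphi_h$ span a copy $V_h$ of $\pi_{3,p}$, which has conductor $p^3$. Casselman's theorem therefore gives the following.

\begin{lem}[{\cite[Theorem 1]{Cas73}}]\label{new}
The $K_0(p^3)$-invariant vectors of $V_h$ are the multiples of $\varphi_h$. The only $K_0(p^2)$-invariant vector of $V_h$ is $0$.
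\end{lem}

\subsection{The triple product formula}

We have $w\varphi_g=\diag(p^{-3},1)\varphi_g$, which is the normalized lift of $g(p^3z)$. Define
$$\CT(h)=\langle\varphi_f\cdot w\varphi_g,\ \varphi_h\rangle .$$

\begin{thm}[Ichino \cite{Ich08}, Hu \cite{Hu17}]\label{period}
We have
$$0\le L\left(\tfrac12,f\times g\times h\right)\ll_{k,\varepsilon}p^{3+\varepsilon}\,|\CT(h)|^2.$$
\end{thm}

This is also the starting point of \cite{MZ25}. Together with the trivial estimate $\CT(h)\ll_k1$, it gives only the convexity bound. We recall how it is read off from the two references.

Ichino's formula \cite[Theorem 1.1]{Ich08}, for the vectors $\varphi_f$, $w\varphi_g$ and $\overline{\varphi_h}$, states that
$$|\CT(h)|^2=c\,\zeta^{(p)}(2)^2\,
\frac{L^{(p)}(\frac12,f\times g\times h)}{\prod_{i=1}^3L^{(p)}(1,\pi_i,\Ad)}\;I_\infty I_p,$$
where $c>0$ is an absolute constant, $\PGL_2(\BZ_p)$ has volume $1$, and
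$$I_\nu=\int_{\PGL_2(\BQ_\nu)}\langle\gamma\varphi_f,\varphi_f\rangle\,
\langle\gamma w\varphi_g,w\varphi_g\rangle\,
\overline{\langle\gamma\varphi_h,\varphi_h\rangle}\,d\gamma\qquad(\nu=\infty,p).$$
At infinity, the matrix coefficient of a unit lowest weight vector of weight $2k$ is the square of the one of weight $k$. So the integrand is $|\langle\gamma\varphi_h,\varphi_h\rangle|^2$, and $I_\infty$ is a positive constant depending only on $k$. At $p$, Hu's evaluation \cite[Theorem 4.1]{Hu17}, for conductor exponents $0,0,3$, is
$$I_p=\frac{(1-A_f)(1-A_g)}{p^2(p+1)},\qquad A_f=\frac{\lambda_f(p)^2}{p+1}-\frac1p .$$
Here $\lambda_f(p)$ is the normalized Hecke eigenvalue, so that $A_f$ is the value of the spherical function of $\pi_{1,p}$ at $\diag(p^2,1)$, and $A_g$ is defined in the same way. By Deligne's theorem the $\pi_i$ are tempered. Hence $A_f,A_g\le2/3$, and the omitted Euler factors at $p$ lie between positive absolute constants. Theorem \ref{period} now follows from the standard bound $0<L(1,\pi_i,\Ad)\ll_{k,\varepsilon}p^\varepsilon$.

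\subsection{Points and lines in a finite plane}

\begin{lem}\label{incidence}
For every function $m:\BP^2(\BF_p)\to\BC$,
$$\sum_{\ell}\Big|\sum_{Q\in\ell}m(Q)\Big|^2=p\sum_Q|m(Q)|^2+\Big|\sum_Qm(Q)\Big|^2,$$
where $\ell$ runs over the lines of $\BP^2(\BF_p)$.
\end{lem}

\begin{proof}
Expand the square on the left. Each point lies on $p+1$ lines, and two distinct points lie on exactly one line.
\end{proof}

\section{Proof of Theorem \ref{triple}}

\subsection{Setup and reduction}

In $\GL_2(\BQ_p)$, put
$$u=\mat{1}{p^{-1}}{0}{1},\qquad v=wuw^{-1}=w^{-1}uw=\mat{1}{0}{p^2}{1}.$$
For a $K$-invariant function $\varphi$ on $X$ and $a\in\BF_p$, define
$$\varphi^{(a)}=\frac1p\sum_{x=0}^{p-1}e\Big(-\frac{ax}p\Big)\,u^x\varphi .$$
The two steps of the outline are the following propositions.

\begin{prop}\label{bessel}
One can attach to each newform $h$ a class $M(h)\in\BF_p^\times$ so that, for every $M\in\BF_p^\times$,
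$$\sum_{h:\,M(h)=M}|\CT(h)|^2\le\frac12\sum_{a\in\BF_p^\times}
\Big(\|\varphi_f^{(a)}\|_4^4+\|\varphi_g^{(a)}\|_4^4\Big).$$
\end{prop}

\begin{prop}\label{L4}
Every bounded, continuous, $K$-invariant function $\varphi$ on $X$ satisfies
$$\sum_{a\in\BF_p^\times}\|\varphi^{(a)}\|_4^4\le\frac6p\,\|\varphi\|_\infty^4 .$$
\end{prop}

Together with \eqref{sup}, they give $\sum_{M(h)=M}|\CT(h)|^2\ll_kp^{-1}$. By Theorem \ref{period}, this proves \eqref{moment} and Theorem \ref{triple}. It remains to prove the two propositions.

\subsection{Projection to a short family}\label{family}

Consider the group
$$J=\left\{\mat{\alpha}{p^{-1}x}{p^2y}{\delta}:\ \alpha,\delta\in1+p\BZ_p,\ \ x,y\in\BZ_p\right\}.$$
Multiplying two such matrices shows that $(x,y)\bmod p$ defines a homomorphism $J\to\BF_p^2$. It sends $u$ and $v$ to the standard basis. Its kernel $J_0$ consists of the elements of $K_0(p^3)$ whose diagonal entries are $1$ modulo $p$.

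Thus $u$ and $v$ act on the space $\CH$ of $J_0$-invariant functions in $L^2(X)$ as commuting unitary operators, with $u^p=v^p=1$. For $a,b\in\BF_p$, let $\CH_{a,b}$ be the subspace on which $u$ acts by $e(a/p)$ and $v$ acts by $e(b/p)$. Then $\CH$ is the orthogonal sum of the $\CH_{a,b}$, and the orthogonal projection onto $\CH_{a,b}$ is
$$P_{a,b}=\frac1{p^2}\sum_{x,y=0}^{p-1}e\Big(-\frac{ax+by}p\Big)\,u^xv^y .$$
For $M\in\BF_p$, put $P_M=\sum_{ab=M}P_{a,b}$.

\begin{lem}\label{type}
There is a unique $M=M(h)\in\BF_p$ such that $P_M\varphi_h=\varphi_h$, and it is nonzero.
\end{lem}

\begin{proof}
For $t\in\BZ_p^\times$, the matrix $\diag(t,1)$ normalizes $J$ and $J_0$, and carries $\CH_{a,b}$ onto $\CH_{a/t,\,bt}$. It therefore commutes with each $P_M$. These matrices, together with $J_0$ and the scalars in $K$, generate $K_0(p^3)$. So $P_M\varphi_h$ is a $K_0(p^3)$-invariant vector of $V_h$, and by Lemma \ref{new} it is a multiple of $\varphi_h$. The vectors $P_M\varphi_h$ are pairwise orthogonal and their sum is $\varphi_h$. Hence one of them equals $\varphi_h$ and the others vanish.

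The powers $v^y$ with $0\le y<p$ represent the cosets in $K_0(p^2)/K_0(p^3)$. By Lemma \ref{new}, the operator $\sum_yv^y$ therefore annihilates every $K_0(p^3)$-invariant vector of $V_h$, in particular $\varphi_h$ and $w\varphi_h$. It follows that $\sum_xu^x=w^{-1}(\sum_xv^x)w$ annihilates $\varphi_h$ too. Thus $P_{a,b}\varphi_h=0$ if $b=0$ or $a=0$, and so $P_0\varphi_h=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bessel}]
The functions $\varphi_f$ and $w\varphi_g$ and their product $\Psi=\varphi_f\cdot w\varphi_g$ are bounded and $K_0(p^3)$-invariant, so they lie in $\CH$. Since $v\in K$, we have $v\varphi_f=\varphi_f$ and $uw\varphi_g=wv\varphi_g=w\varphi_g$. Therefore
$$u^xv^y\Psi=(u^xv^y\varphi_f)\cdot(v^yu^xw\varphi_g)=(u^x\varphi_f)\cdot(wu^y\varphi_g),$$
and consequently
$$P_{a,b}\Psi=\varphi_f^{(a)}\cdot w\varphi_g^{(b)}.$$
If $M(h)=M$, then $\CT(h)=\langle\Psi,P_M\varphi_h\rangle=\langle P_M\Psi,\varphi_h\rangle$. The $\varphi_h$ are orthonormal, so Bessel's inequality gives
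$$\sum_{h:\,M(h)=M}|\CT(h)|^2\le\|P_M\Psi\|_2^2
=\sum_{ab=M}\big\|\varphi_f^{(a)}\cdot w\varphi_g^{(b)}\big\|_2^2 .$$
Each term on the right is at most $\frac12\big(\|\varphi_f^{(a)}\|_4^4+\|\varphi_g^{(b)}\|_4^4\big)$, because $2|\xi\eta|^2\le|\xi|^4+|\eta|^4$ and $w$ preserves the $L^4$-norm. As $M\neq0$, each of $a$ and $b$ runs exactly once over $\BF_p^\times$.
\end{proof}

\subsection{A fourth moment on the projective line}

For $F:\BP^1(\BF_p)\to\BC$, $\gamma\in\GL_2(\BF_p)$ and $a\in\BF_p$, put
$$\widehat F(\gamma,a)=\frac1p\sum_{x\in\BF_p}F(\gamma x)\,e\Big(-\frac{ax}p\Big),
\qquad N(F)=\sum_{x\in\BP^1(\BF_p)}|F(x)|^2 .$$

\begin{lem}\label{finite}
For every $F:\BP^1(\BF_p)\to\BC$,
$$\frac1{|\GL_2(\BF_p)|}\sum_{\gamma\in\GL_2(\BF_p)}\ \sum_{a\in\BF_p^\times}|\widehat F(\gamma,a)|^4
\le\frac{4N(F)^2}{p^2(p+1)} .$$
\end{lem}

\begin{proof}
Subtracting from $F$ its mean value leaves the left side unchanged and does not increase $N(F)$. So we assume that $\sum_{x\in\BP^1(\BF_p)}F(x)=0$.

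Multiplication of two binary linear forms defines a map $q:\BP^1(\BF_p)\times\BP^1(\BF_p)\to\BP^2(\BF_p)$, namely
$$q\big([x_0:x_1],[y_0:y_1]\big)=[x_0y_0:x_0y_1+x_1y_0:x_1y_1].$$
By unique factorization, each fibre of $q$ has at most two elements. The group $\GL_2(\BF_p)$ acts on $\BP^2(\BF_p)$ through the symmetric square. This action takes lines to lines, and $q(\gamma x,\gamma y)=\gamma q(x,y)$. For a point $Q$ and a line $\ell$ of $\BP^2(\BF_p)$, put
$$m(Q)=\sum_{(x,y):\,q(x,y)=Q}F(x)F(y),\qquad R(\ell)=\sum_{Q\in\ell}m(Q).$$
Then $\sum_Qm(Q)=(\sum_xF(x))^2=0$, and $\sum_Q|m(Q)|^2\le2N(F)^2$ by Cauchy--Schwarz on each fibre. Lemma \ref{incidence} gives
\begin{equation}\label{lines}
\sum_\ell|R(\ell)|^2\le2p\,N(F)^2 .
\end{equation}

For $s\in\BF_p$, let $\ell_s$ be the line $\{[Q_0:Q_1:Q_2]:Q_1=sQ_2\}$. For $x,y\in\BF_p$ we have
\begin{gather*}
q(x,y)=[xy:x+y:1],\\
q(x,\infty)=q(\infty,x)=[x:1:0],\qquad q(\infty,\infty)=[1:0:0].
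\end{gather*}
So $q^{-1}(\ell_s)$ consists of $(\infty,\infty)$ and the pairs $(x,y)\in\BF_p^2$ with $x+y=s$. Hence
$$R(\gamma\ell_s)=F(\gamma\infty)^2+\sum_{\substack{x,y\in\BF_p\\x+y=s}}F(\gamma x)F(\gamma y).$$
The first term does not depend on $s$. For $a\neq0$ we therefore obtain
$$p^2\,\widehat F(\gamma,a)^2=\sum_{s\in\BF_p}R(\gamma\ell_s)\,e\Big(-\frac{as}p\Big).$$
The $\gamma\ell_s$ are distinct lines through $q(t,t)$, where $t=\gamma\infty$. By Parseval's identity,
\begin{equation}\label{pencil}
\sum_{a\in\BF_p^\times}|\widehat F(\gamma,a)|^4\le\frac1{p^3}\sum_{s\in\BF_p}|R(\gamma\ell_s)|^2
\le\frac1{p^3}\sum_{\ell\ni q(t,t)}|R(\ell)|^2 .
\end{equation}

As $\gamma$ varies, $t=[t_0:t_1]$ takes each of its $p+1$ values equally often. A given line contains $q(t,t)=[t_0^2:2t_0t_1:t_1^2]$ for at most two values of $t$: since $p$ is odd, this condition is the vanishing of a nonzero binary quadratic form. Hence the average of \eqref{pencil} over $\gamma$ is at most
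$$\frac{2}{p^3(p+1)}\sum_\ell|R(\ell)|^2,$$
and \eqref{lines} completes the proof.
\end{proof}

\subsection{$L^4$-norm for $\varphi^{(a)}$}

\begin{proof}[Proof of Proposition \ref{L4}]
In $\GL_2(\BQ_p)$, put
$$\sigma_x=\mat{p}{x}{0}{1}=\sigma_0u^x\quad(0\le x<p),\qquad\sigma_\infty=\mat{1}{0}{0}{p}.$$
For $x\in\BP^1(\BF_p)$, the lattice $\sigma_x\BZ_p^2$ is the preimage in $\BZ_p^2$ of the line $x\subset\BF_p^2$. So for $\gamma\in K$, with reduction $\bar\gamma\in\GL_2(\BF_p)$, we have $\gamma\sigma_x\BZ_p^2=\sigma_{\bar\gamma x}\BZ_p^2$. That is, $\gamma\sigma_x\in\sigma_{\bar\gamma x}K$.

For $z\in X$, define $F_z:\BP^1(\BF_p)\to\BC$ by $F_z(x)=\varphi(z\sigma_x)$. Since $\varphi$ is $K$-invariant, $\varphi(z\gamma\sigma_x)=F_z(\bar\gamma x)$, and thus
$$\varphi^{(a)}(z\gamma\sigma_0)=\frac1p\sum_{x=0}^{p-1}e\Big(-\frac{ax}p\Big)\varphi(z\gamma\sigma_x)
=\widehat{F_z}(\bar\gamma,a).$$
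The measure on $X$ is invariant under $z\mapsto z\gamma\sigma_0$, and every element of $\GL_2(\BF_p)$ lifts to $K$. Hence, for every $\bar\gamma\in\GL_2(\BF_p)$,
$$\sum_{a\in\BF_p^\times}\|\varphi^{(a)}\|_4^4
=\int_X\sum_{a\in\BF_p^\times}|\widehat{F_z}(\bar\gamma,a)|^4\,dz .$$
We average over $\bar\gamma$ and apply Lemma \ref{finite} to each $F_z$. Since $N(F_z)\le(p+1)\|\varphi\|_\infty^2$ and $p\ge3$, this gives
$$\sum_{a\in\BF_p^\times}\|\varphi^{(a)}\|_4^4\le\frac{4(p+1)}{p^2}\,\|\varphi\|_\infty^4
\le\frac6p\,\|\varphi\|_\infty^4 .$$
This proves Proposition \ref{L4}, and with it Theorem \ref{triple}.
\end{proof}

\end{document}
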